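\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\FO}{\mathsf{FO}}
\newcommand{\HORS}{\mathsf{HORS}}
\newcommand{\PHFL}{\mathsf{PHFL}}
\newcommand{\EXP}[1]{#1\text{-}\mathsf{EXPTIME}}
\newcommand{\REXP}[1]{#1\text{-}\mathsf{EXPTIME}_{\mathrm r}}
\newcommand{\Dis}[1]{\bigvee\nolimits_{#1}}
\newcommand{\Con}[1]{\bigwedge\nolimits_{#1}}
\newcommand{\mn}{\mathsf{min}}
\newcommand{\mx}{\mathsf{max}}
\newcommand{\Succ}{\mathsf{Succ}}
\newcommand{\Any}{\mathsf{Any}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\Scan}{\mathsf{Scan}}
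\newcommand{\Wrong}{\mathsf{Wrong}}
\newcommand{\bN}{\mathbb N}
\newcommand{\bL}{\mathbb L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}

\title{Generated First-Order Theories over Arbitrary Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A higher-order recursion scheme that generates first-order sentences can be read as the disjunction of everything it generates.
Jin and Mathur proved that, on finite ordered models, schemes of order $k$ capture $\EXP{(k+1)}$ in this way, and capture $\EXP{k}$ if the sentences are existential.
They asked for the expressive power in the absence of an order.

We determine the expressive power of the full logic assuming neither an order nor finiteness.
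A class of models is definable at order $k$ exactly when a relational machine accepts it in time $(k+1)$-fold exponential in the number of finite-variable types of the input, with no time limit if that number is infinite.
On finite ordered models, we show that universal sentences already capture $\EXP{(k+1)}$.
On finite transition systems, the bisimulation-invariant part of the full logic at order $k$ equals polyadic higher-order fixpoint logic at order $k+1$.
In contrast, the existential capturing theorem fails without an order: some polynomial-time, bisimulation-invariant union of three-variable conjunctive queries has no existential presentation of any order.
\end{abstract}

\section{Introduction}

Many capturing theorems in descriptive complexity assume that the input is finite and linearly ordered.
For fixed-point logics, the effect of removing the order is well understood.
These logics still capture complexity classes, provided that we use \emph{relational machines} and measure an input by the number of finite-variable types it realizes~\cite{AV95,AVV97}.
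A relational machine is a Turing machine that accesses its input only through first-order operations on relations.

Jin and Mathur~\cite{JM26} recently obtained capturing theorems for a different kind of logic, which extends the regular theories of Mathur, Mestel, and Viswanathan~\cite{MMV25}.
A formula is a higher-order recursion scheme $G$ generating first-order sentences.
Under the disjunctive reading $\bigvee G$, one of these sentences must hold; under the conjunctive reading $\bigwedge G$, all must hold.
We abbreviate the resulting logics by $\Dis{k}\bL$ and $\Con{k}\bL$, where $k$ bounds the order of the scheme and $\bL$ is the fragment containing the sentences.
Their main results state that, on finite ordered models,
\[
  \Dis{k}\exists\FO \text{ captures } \EXP{k}
  \qquad\text{and}\qquad
  \Dis{k}\FO \text{ captures } \EXP{(k+1)}.
\]
They leave two questions about expressive power open~\cite[Section~8]{JM26}.
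What is definable on unordered finite models?
And do the bisimulation-invariant fragments exhaust the corresponding levels of polyadic higher-order fixpoint logic ($\PHFL$)?

We answer the first question for the full logic, by a theorem that also covers infinite models.
We answer the second for both logics.

\begin{example}[Three classes of models]
  A set without structure realizes boundedly many $m$-variable types.
  Our characterization then allows only constant time, in agreement with the undefinability of parity.
  An ordered model with $n$ elements realizes $n^m$ types for $m\ge2$, and we recover $\EXP{(k+1)}$.
  A model $(\bN,<,P)$ realizes infinitely many types, so there is no time limit.
  On these models, the query ``$P$ contains the index of a halting Turing machine'' is therefore the disjunction of a \emph{regular} set of first-order sentences.
\end{example}

\paragraph{Our contributions.}
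All statements hold for every $k\ge0$.
\begin{enumerate}
  \item \textbf{Descriptive complexity over arbitrary models.}
  Over every class of models, $\Dis{k}\FO$ captures relational $\EXP{(k+1)}$ (Theorem~\ref{thm:main}).
  On finite models, the two readings consequently have the same power.
  On models with infinitely many types, the hierarchy of scheme orders collapses: order zero defines every recursively enumerable disjunction with finitely many variable names.

  \item \textbf{Universal sentences suffice on ordered models.}
  On finite ordered models, $\Dis{k}\forall\FO$ and $\Con{k}\exists\FO$ capture $\EXP{(k+1)}$ (Theorem~\ref{thm:universal}).
  These are the two combinations of reading and fragment not classified in~\cite{JM26}.
  The additional exponential thus needs no quantifier alternation.

  \item \textbf{Bisimulation and the existential boundary.}
  The bisimulation-invariant fragment of $\Dis{k}\FO$ equals $\PHFL^{k+1}$ (Theorem~\ref{thm:bisim}).
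  The analogous statement for $\Dis{k}\exists\FO$ is false, even for queries that are disjunctions of three-variable existential positive sentences.
  A single polynomial-time query of this form escapes every order (Theorem~\ref{thm:existential}).
\end{enumerate}

Our lower bounds use the existential theorem of~\cite{JM26} as a black box.
We apply it to a finite ordered model whose elements are relations on the input.
The grammar guesses this model, and the simulation is sound for every guess, so we never have to define an order on the input or on its types.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:mc} proves the upper bounds.
Section~\ref{sec:automata} introduces the automata behind the lower bounds.
The capturing theorems are in Section~\ref{sec:dc} and their limits in Section~\ref{sec:boundaries}.
The appendices contain the remaining proofs.

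\section{Preliminaries}\label{sec:prelim}

\subsection{Generated first-order logics}

\paragraph{Models and fragments.}
Signatures $\sigma$ are finite and may contain constants and function symbols.
A model $\cM$ has a nonempty universe $U$ of any cardinality.
A \emph{query} over a class $\cK$ of models is an isomorphism-closed subclass of $\cK$.
A logic \emph{captures} a family of queries over $\cK$ if it defines exactly these queries within $\cK$.
A finite model is \emph{ordered} if it has a linear order $<$, together with its successor relation $\Succ$ and constants $\mn,\mx$ for its endpoints.

In $\exists\FO$ and $\forall\FO$, only atoms are negated and only the indicated quantifier occurs.
We use equations between tuples, and implications with quantifier-free antecedents, as abbreviations for their negation normal forms.
We put $\exp_0(n)=n$, $\exp_{j+1}(n)=2^{\exp_j(n)}$, and $\exp_j(\infty)=\infty$.
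The class $\EXP{j}$ is deterministic time $\exp_j(n^{O(1)})$.

\paragraph{Schemes.}
A scheme $G$ over a finite ranked alphabet has finitely many simply typed nonterminals and rules $F\,u_1\cdots u_r\to M$, where $M$ is an applicative expression of tree type.
Rules may be applied anywhere, there may be several rules for one nonterminal, and copies of an argument are rewritten independently.
The language $\cL(G)$ consists of the finite terminal trees derivable from the start symbol.
A $k$-$\HORS$ is a scheme whose nonterminals have types of order at most $k$; for $k=0$ it is a regular tree grammar.

A formula of $\Dis{k}\bL$ or $\Con{k}\bL$ is given by a $k$-$\HORS$ all of whose trees are syntax trees of sentences in $\bL$.
Variable names are terminals, so each scheme uses a finite set $\cV$ of them.
We need three results from~\cite{JM26}.

\begin{description}
  \item[(F1)] \cite[Proposition~3.4]{JM26}
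  Over all models, the queries of $\Con{k}\FO$, $\Con{k}\forall\FO$, and $\Con{k}\exists\FO$ are the complements of those of $\Dis{k}\FO$, $\Dis{k}\exists\FO$, and $\Dis{k}\forall\FO$, respectively.
  \item[(F2)] \cite[Lemma~4.3]{JM26}, derived from~\cite{Ong06}.
  It is decidable whether a scheme $G$ generates a tree accepted by a nondeterministic finite tree automaton $A$.
  For fixed order $k$, time $\exp_k((|G|+|A|)^{O(1)})$ suffices.
  \item[(F3)] \cite[Theorem~5.1]{JM26}
  Every $\EXP{k}$ query on finite ordered models is definable in $\Dis{k}\exists\FO$.
\end{description}

All our transformations of schemes have the following form.
For each symbol $a$ of rank $n$, we give a context $C_a$ containing each of the holes $\square_1,\dots,\square_n$ exactly once.
Its leaves may include nonterminals of a fixed regular tree grammar.
A \emph{translation} of a tree is obtained by replacing every $a$-node with $C_a$ and expanding all occurrences of these nonterminals independently.

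\begin{lemma}\label{lem:subst}
  If $H$ is a $k$-$\HORS$, then the translations of the trees in $\cL(H)$ form the language of a $k$-$\HORS$.
\end{lemma}

\begin{proof}
  Add the rules of the regular grammar to $H$.
  For $k=0$, terminals are fully applied, and we substitute the contexts directly.
  For $k\ge1$, replace each terminal $a$ by a nonterminal $\hat a$ of order at most one, with rule $\hat a\,u_1\cdots u_n\to C_a[u_1,\dots,u_n]$.
  By standardization, it suffices to consider outermost derivations.
  These derive each argument of $a$ once and independently, and they do the same for $\hat a$ because each hole occurs once.
  Both inclusions follow by induction on derivation length.
\end{proof}

\subsection{Relational machines}

\paragraph{Types.}
A \emph{basic atom} has the form $x=y$, $x=c$, $x=f(\bar y)$, or $R(\bar y)$, where $x,y,\bar y$ are variables.
Let $\cD_m(\cM)$ be the least Boolean algebra of subsets of $U^m$ that contains the sets defined by basic atoms in $x_1,\dots,x_m$ and is closed under the operations $X\mapsto\exists x_i.X$.
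If this algebra is finite, its minimal nonempty members are the \emph{$m$-types}, and $N_m(\cM)$ is their number.
Otherwise $N_m(\cM)=\infty$.
We omit $\cM$ when it is clear.
Renaming variables shows that cylinders over, and products of, members of $\cD_m$ belong to the algebras of the corresponding arities.
Hence
\begin{equation}\label{eq:types}
  N_m\le N_{m+1}\qquad\text{and}\qquad (N_m)^c\le N_{cm}.
\end{equation}

\paragraph{Machines.}
A \emph{relational machine of width $m$} is a deterministic multitape Turing machine with finitely many registers holding subsets of $U^m$.
Tapes and registers are initially empty.
In one step it may test a register for emptiness, or assign to a register the set defined by a basic atom, or $U^m\setminus X$, $X\cap Y$, or $\exists x_i.X$ for registers $X,Y$.
All register contents therefore lie in $\cD_m$.

Running the same program at a larger width replaces the contents by cylinders and does not otherwise change the run.
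By increasing the width, we can also implement in constantly many steps an assignment given by any fixed first-order formula over $\sigma$ and the registers.
We use such assignments freely.

\begin{definition}[Relational time]
  A query $Q$ over $\cK$ is in $\REXP{j}$ if there are a relational machine $\cT$ of some width $m$ and an integer $c\ge1$ such that, for every $\cM\in\cK$:
  \begin{enumerate}
    \item $\cT$ accepts $\cM$ if and only if $\cM\in Q$;
    \item if $N_m(\cM)$ is finite, then $\cT$ halts within $\exp_j((N_m(\cM)+1)^c)$ steps.
  \end{enumerate}
\end{definition}

On finite models, this is the complexity measure of Abiteboul, Vardi, and Vianu~\cite{AVV97}.
When $N_m(\cM)=\infty$, the machine may run forever if $\cM\notin Q$.

\paragraph{Frames.}
A \emph{frame} is a linear preorder $\preceq$ on $U^m$ with finitely many equivalence classes.
Its \emph{algebra} consists of the unions of classes.
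The \emph{trivial frame} has one class.
To \emph{split} a frame by $Y\subseteq U^m$, replace each class $C$ by $C\setminus Y$ followed by $C\cap Y$, and discard empty parts.
The result is a frame, and it is first-order definable from $\preceq$ and $Y$.

\section{Model checking}\label{sec:mc}

We evaluate presentations using the refinement method of Abiteboul and Vianu~\cite{AV95}.
Suppose that a register holds a frame with $n$ classes.
A machine can visit the classes in order by repeatedly removing the least one from a copy of $U^m$.
In time polynomial in $n$, it can therefore test whether a register belongs to the algebra of the frame, and convert between members of that algebra and $n$-bit strings on its tape.

\begin{lemma}\label{lem:refine}
  For each $m$, a relational machine can compute a sequence of frames whose algebras $\cE_0\subseteq\cE_1\subseteq\cdots$ have union $\cD_m$.
  If $N_m$ is finite, it reaches $\cD_m$, and detects this, in time polynomial in $N_m$.
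\end{lemma}

\begin{proof}
  Obtain the first frame by splitting the trivial frame by all basic atoms.
  Obtain each further frame by splitting by $\exists x_j.C$, for every $j\le m$ and every class $C$ of the preceding frame.
  All classes lie in $\cD_m$.
  Since $\exists x_j$ distributes over unions, it maps $\cE_i$ into $\cE_{i+1}$, so the union of the algebras is $\cD_m$.
  For the same reason, $\cE_i=\cD_m$ as soon as a round creates no new class.
  This happens within $N_m$ rounds, each of polynomial cost.
\end{proof}

\paragraph{Evaluating syntax trees.}
Fix $\cV$.
Use $m$ coordinates, named by $\cV$ and by fresh variables $o,y_1,\dots,y_r$, where $r\ge2$ bounds the arities in $\sigma$.
The \emph{value} of a formula is the subset of $U^m$ it defines, and the value of a term $t$ is the subset defined by $o=t$.
For a basic atom or negated basic atom $\gamma$, put
\[
  \Phi_\gamma(T_1,\dots,T_n)=\exists y_1\cdots y_n.\Bigl(\gamma\land\bigwedge_{j\le n}\exists o.(o=y_j\land T_j)\Bigr).
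\]
Taking $\gamma$ to be $o=f(\bar y)$, $R(\bar y)$, or $y_1=y_2$ computes the value of a compound term or an atomic formula from the values of its arguments.
Thus every terminal acts on values by a fixed sequence of machine instructions, and all values lie in $\cD_m$.

\begin{lemma}\label{lem:re}
  For every recursively enumerable set of sentences over a finite set of variable names, some relational machine accepts exactly the models satisfying a member of the set.
\end{lemma}

\begin{proof}
  After computing the $i$th frame, run the enumeration for $i$ steps.
  Evaluate each sentence found bottom-up, storing the intermediate values as bit strings, and abandon it if some value is outside $\cE_i$.
  Accept when a sentence evaluates to $U^m$.
  A sentence has finitely many intermediate values, so it is evaluated completely for all large $i$.
\end{proof}

\begin{proposition}\label{prop:upper}
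  Over every class of models, $\Dis{k}\FO\subseteq\REXP{(k+1)}$ and $\Dis{k}\exists\FO\subseteq\REXP{k}$.
\end{proposition}

\begin{proof}
  Fix a scheme $G$.
  We interleave two processes and return the first answer.
  One is the machine of Lemma~\ref{lem:re} for $\cL(G)$.
  The other tries to compute the $m$-types by Lemma~\ref{lem:refine}.
  If it succeeds, it writes down a finite tree automaton that accepts a sentence of the relevant fragment exactly when it is true, and decides $\bigvee G$ by (F2).
  The combined machine accepts the correct models.
  By~\eqref{eq:types}, it remains to bound the second process in terms of $N=N_m$.

  For $\FO$, the automaton computes values deterministically and accepts on $U^m$.
  Its size and construction time are $2^{O(N)}$, so the process takes time $\exp_{k+1}(O(N))$.

  For $\exists\FO$, we label terms nondeterministically with a type, and formulae with a type and a bit.
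  A variable or constant may receive any type contained in its value.
  A function symbol whose children have types $\bar C$ may receive any $C\subseteq\Phi_{o=f(\bar y)}(\bar C)$.
  A relation or equality symbol, with corresponding basic atom $\gamma$, may receive $(C,1)$ if $C\subseteq\Phi_\gamma(\bar C)$, and $(C,0)$ if $C\subseteq\Phi_{\neg\gamma}(\bar C)$.
  Each $\Phi_\gamma$ distributes over unions in every argument.
  Hence a term can receive exactly the types contained in its value, and an atomic formula can receive $(C,b)$ exactly when $b$ is its truth value on $C$.

  Boolean constants and connectives follow their truth tables, with the same type at the node and its children.
  A quantifier $\exists x$ passes from $(D,b)$ at its child to $(C,b)$ when $C\subseteq\exists x.D$.
  Since only atoms are negated, induction shows that the label $(C,1)$ implies truth on $C$, and that every formula can receive $C$ together with its truth value on $C$.
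  We accept on bit $1$.
  This automaton is constructed in time polynomial in $N$, which gives the second bound.
\end{proof}

\section{Relational tree automata}\label{sec:automata}

We separate the simulation of a machine from its encoding in first-order syntax.
The intermediate objects are tree automata whose states are relations on the input model.

\begin{definition}[Relational tree automaton]
  A \emph{relational tree automaton} $\cB$ of arity $w$ and length $\ell$ assigns a first-order sentence $\delta_a(\bar X_0,\dots,\bar X_n)$ to each symbol $a$ of rank $n$ in a ranked alphabet.
  This sentence may use $\sigma$ and the tuples $\bar X_i$, each consisting of $\ell$ relation symbols of arity $w$.

  A \emph{state} in $\cM$ is an $\ell$-tuple of subsets of $U^w$.
  A \emph{run} on a tree assigns states to its nodes so that, at each $a$-node, $\delta_a$ holds of the state of the node and the states of its children.
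  The run is \emph{accepting} if all relations at the root are empty, and \emph{definable} if all its relations lie in $\cD_w(\cM)$.
\end{definition}

A state can hold finite control, encoded by which of some designated relations are empty.
It can also hold relations of smaller arity, which we store as cylinders and read by filling the unused argument positions in a fixed way.

\subsection{From automata to sentences}

\begin{lemma}[First-order translation]\label{lem:fo}
  Let $H$ be a $k$-$\HORS$ and $\cB$ a relational tree automaton over the same alphabet.
  There is a $k$-$\HORS$ $G$ generating $\FO$ sentences such that, for every model $\cM$ with at least two elements, $\cM\vDash\bigvee G$ if and only if $\cB$ has a definable accepting run in $\cM$ on some tree of $\cL(H)$.
\end{lemma}

A transition may refer to the state of a child many times, whereas Lemma~\ref{lem:subst} lets us use the formula for that child only once.
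We represent a state by the graph of its characteristic function and route all references through one universally quantified occurrence of this graph.
The proof is in Appendix~\ref{app:fo}.

\begin{lemma}[Universal translation]\label{lem:univ}
  Let $H$ and $\cB$ be as above, over an ordered signature.
  There is a $k$-$\HORS$ $G$ generating $\forall\FO$ sentences such that, for every finite ordered model $\cM$ with at least two elements, $\cM\vDash\bigvee G$ if and only if $\cB$ has an accepting run in $\cM$ on some tree of $\cL(H)$.
\end{lemma}

Here information travels from the root to the leaves.
A state is represented by the set of assignments under which a subformula is required to hold, and universal quantifiers with guards suffice to change this set.
The proof is in Appendix~\ref{app:univ}.

\subsection{From machines to automata}

\begin{lemma}[Simulation]\label{lem:sim}
  For every $k\ge0$ and every relational machine $\cT$ of width $m$, there are a $k$-$\HORS$ $H$ and a relational tree automaton $\cB$ such that, in every model $\cM$:
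  \begin{enumerate}
    \item if $\cB$ has an accepting run on some tree of $\cL(H)$, then $\cT$ accepts $\cM$;
    \item if $\cT$ accepts $\cM$ within $\exp_{k+1}(N_m(\cM))$ steps, then $\cB$ has a definable accepting run on some tree of $\cL(H)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  \textbf{The ordered model of a frame.}
  For a frame $\preceq$ on $U^m$, let $\cP(\preceq)$ be the following finite ordered model.
  Its universe is the algebra of the frame.
  We order it by reading a union of classes as a binary number, with later classes more significant.
  Thus $\mn=\emptyset$ and $\mx=U^m$.
  We have $X<Y$ if and only if there is $\bar u\in Y\setminus X$ such that $X$ and $Y$ agree on all $\bar v\succ\bar u$.
  For $\Succ(X,Y)$, we also require that every $\bar v\prec\bar u$ lie in $X\setminus Y$.
  For each register operation of $\cT$, the model has one further relation: the graph of that operation, restricted to the algebra.
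  Basic atoms count as nullary operations.
  Every relation of $\cP(\preceq)$ is thus expressed in $\cM$ by a fixed first-order sentence about $\preceq$ and its arguments.

  Define a query $Q'$ on all finite ordered models $\cP$ of this signature.
  Simulate $\cT$ with elements of $\cP$ as register contents, treating $\mn$ as the empty set and looking up each operation in its relation.
  Reject if a lookup does not have a unique result.
  Put $\cP\in Q'$ if the simulation accepts within $\exp_k(|\cP|)$ steps, where $|\cP|$ is the number of elements.
  This query is in $\EXP{k}$.
  By (F3), it is defined by $\bigvee H_0$ for a $k$-$\HORS$ $H_0$ generating existential sentences.
  Let $S_0$ be its start symbol and $\cV_0$ its set of variable names.

  \medskip\noindent\textbf{The scheme and the automaton.}
  Obtain $H$ from $H_0$ by adding three terminals, a new start symbol $S$, and the order-zero rules
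  \[
    S\to\mathsf{root}\,S_0\,F,\qquad F\to\mathsf{triv}\mid\mathsf{split}\,F.
  \]
  The automaton has arity $2m$.
  A state consists of a $2m$-ary relation $\preceq$, $m$-ary relations $Y$ and $(X_v)_{v\in\cV_0}$, and finite control.
  The transitions require the following.
  \begin{itemize}
    \item At $\mathsf{triv}$, the relation $\preceq$ is the trivial frame.
    At $\mathsf{split}$, it is the child's relation $\preceq$ split by $Y$.
    \item A term is a variable, $\mn$, or $\mx$, and the control records which.
    \item At a formula node, every $X_v$ is a union of classes of $\preceq$, and formula children carry the same relation $\preceq$.
    We view $(X_v)_v$ as an assignment in $\cP(\preceq)$.
    The control holds a bit.
    \item At an atomic formula, the bit is its truth value in $\cP(\preceq)$.
    Boolean constants and connectives follow their truth tables and keep the assignment.
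    At $\exists v$, the child has the same bit, and its assignment differs at most at $v$.
    \item At $\mathsf{root}$, both children carry the same relation $\preceq$, and the first child has bit $1$.
    The state of the root itself is unconstrained.
  \end{itemize}
  All these conditions are first order.

  In a run on $\mathsf{root}(\varphi,\mathsf{split}^h(\mathsf{triv}))$, the second subtree forces the common relation $\preceq$ to be a frame, with at most $2^h$ classes.
  Only atoms are negated in $\varphi$, so by induction bit $1$ at a node implies truth under the assignment at that node.
  Hence $\cP(\preceq)\vDash\varphi$.
  Conversely, if $\cP(\preceq)\vDash\varphi$, choose assignments from the root downwards, taking a witness at every true existential subformula.
  Together with the actual truth values, they label $\varphi$ as required.

  \medskip\noindent\textbf{Soundness.}
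  An accepting run gives a frame with $\cP(\preceq)\vDash\bigvee H_0$, so $\cP(\preceq)\in Q'$.
  Every successful lookup in $\cP(\preceq)$ returns the actual result of the operation in $\cM$.
  The accepting simulation is therefore the run of $\cT$ on $\cM$.

  \medskip\noindent\textbf{Completeness.}
  Suppose that $\cT$ accepts after $t\le\exp_{k+1}(N_m)$ steps.
  Choose a finite Boolean subalgebra $\cE\subseteq\cD_m$ that contains all register contents of this run and satisfies $t\le\exp_k(|\cE|)$.
  If $N_m$ is finite, take $\cE=\cD_m$, which has $2^{N_m}$ elements.
  Otherwise, generate $\cE$ from the finitely many register contents and any $t$ distinct members of $\cD_m$.

  Split the trivial frame successively by all members of $\cE$.
  The resulting frame has algebra $\cE$, so $\cP(\preceq)\in Q'$ and some $\varphi\in\cL(H_0)$ holds in $\cP(\preceq)$.
  This gives an accepting run, in which we leave unused relations empty and encode the control by $\emptyset$ and $U^{2m}$.
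  Every relation in the run is a finite union of products of two members of $\cE$, and so lies in $\cD_{2m}$.
\end{proof}

\section{Descriptive complexity}\label{sec:dc}

\subsection{Arbitrary models}

\begin{theorem}\label{thm:main}
  For every $k\ge0$ and every class $\cK$ of finite or infinite $\sigma$-models, $\Dis{k}\FO$ captures $\REXP{(k+1)}$ over $\cK$.
\end{theorem}

\begin{proof}
  Proposition~\ref{prop:upper} gives one inclusion.
  For the other, let a machine $\cT$ of width $m\ge2$ and a constant $c$ witness that $Q\in\REXP{(k+1)}$.
  A model with at least two elements has $N_m\ge2$, because $x_1=x_2$ defines a proper nonempty set.
  By~\eqref{eq:types},
  \[
    (N_m+1)^c\le(N_m)^{2c}\le N_{2cm}.
  \]
  Regard $\cT$ as a machine of width $m'=2cm$.
  It accepts every such model in $Q$ within $\exp_{k+1}(N_{m'})$ steps.

  Apply Lemma~\ref{lem:sim} at width $m'$, and then Lemma~\ref{lem:fo}, to obtain a $k$-$\HORS$ $G$.
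  Let $\cM\in\cK$ have at least two elements.
  If $\cM\in Q$, there is a definable accepting run, so $\cM\vDash\bigvee G$.
  If $\cM\vDash\bigvee G$, there is an accepting run, so $\cT$ accepts and $\cM\in Q$.

  Up to isomorphism, $\sigma$ has finitely many one-element models, and each is characterized by a sentence.
  We conjoin $\exists x\exists y.\,x\ne y$ to the start symbol of $G$ and add the sentences for the one-element members of $Q$ as alternatives.
\end{proof}

\begin{corollary}[Finite models]
  Over the class of all finite models, both $\Dis{k}\FO$ and $\Con{k}\FO$ capture $\REXP{(k+1)}$.
\end{corollary}

\begin{proof}
  On finite models the machines always halt, so $\REXP{(k+1)}$ is closed under complement.
  Apply (F1).
\end{proof}

Relational exponential time is captured by alternating noninflationary fixed-point logic~\cite{AVV97}.
On finite models, regular first-order theories therefore have exactly the power of that logic, and they subsume least and partial fixed-point logic.

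\begin{corollary}[Infinitely many types]
  Suppose that, for some $m$, all models in $\cK$ satisfy $N_m=\infty$.
  Then, for every $k\ge0$, the queries over $\cK$ definable in $\Dis{k}\FO$ are exactly the recursively enumerable disjunctions of sentences over a finite set of variable names.
\end{corollary}

\begin{proof}
  Generated languages are recursively enumerable.
  Conversely, run the machine of Lemma~\ref{lem:re} at width at least $m$.
  The time bound is vacuous on $\cK$, so Theorem~\ref{thm:main} applies with $k=0$.
\end{proof}

Proposition~\ref{prop:upper} and Theorem~\ref{thm:main} also give $\Dis{k+1}\exists\FO\subseteq\Dis{k}\FO$ over all models.
An existential presentation can thus always lose one order if we admit universal quantifiers.

\subsection{Ordered models}

\begin{theorem}\label{thm:universal}
  For every $k\ge0$, both $\Dis{k}\forall\FO$ and $\Con{k}\exists\FO$ capture $\EXP{(k+1)}$ over finite ordered models.
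\end{theorem}

\begin{proof}
  On these models, $\REXP{(k+1)}=\EXP{(k+1)}$.
  Indeed, $|U|\le N_m\le|U|^m$ for $m\ge2$, since two variables define each element.
  An ordinary machine simulates a relational step in polynomial time, and a relational machine can write out the encoding of its input by visiting tuples in lexicographic order.
  The upper bound now follows from Proposition~\ref{prop:upper}.

  For the lower bound, repeat the proof of Theorem~\ref{thm:main} with Lemma~\ref{lem:univ} in place of Lemma~\ref{lem:fo}.
  This is valid because the first part of Lemma~\ref{lem:sim} applies to all accepting runs.
  To treat one-element models, use the guard $\mn\ne\mx$ and their quantifier-free diagrams.
  The statement about $\Con{k}\exists\FO$ follows from (F1).
\end{proof}

\subsection{Bisimulation-invariant queries}

We regard a pointed transition system as a model with finitely many binary actions and unary propositions, and a constant for the initial state.
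For every $j\ge0$, the logic $\PHFL^j$ defines exactly the bisimulation-invariant $\EXP{j}$ queries on finite systems.
This is due to Otto~\cite{Otto99} for $j=0$, to Lange and Lozes~\cite{LL14} for $j=1$, and to Bruse, Kronenberger, and Lange~\cite{BKL22} in general.

\begin{theorem}\label{thm:bisim}
  Over finite pointed systems without an order, the bisimulation-invariant queries definable in $\Dis{k}\FO$ are exactly those definable in $\PHFL^{k+1}$, for every $k\ge0$.
\end{theorem}

\begin{proof}
  By Theorem~\ref{thm:main}, it suffices to show that a bisimulation-invariant query is in $\REXP{j}$ if and only if it is in $\EXP{j}$.
  The forward direction follows from $N_m\le|U|^m$.

  For the converse, compute the $2$-types by Lemma~\ref{lem:refine}.
  Write $u\approx v$ if $(u,u)$ and $(v,v)$ have the same type.
  Equivalent states satisfy the same propositions.
  For an action $E$ and a type $C$, the set
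  \[
    \exists x_2.\bigl(E(x_1,x_2)\land\exists x_1.(x_1=x_2\land C)\bigr)
  \]
  lies in $\cD_2$.
  It contains $(u,u)$ exactly when $u$ has an $E$-successor $u'$ with $(u',u')\in C$.
  Hence $\approx$ is a bisimulation.
  The quotient by $\approx$ is bisimilar to the input and has at most $N_2$ states.
  The machine writes it on its tape, using polynomially many emptiness tests, and runs the ordinary decision procedure on it.
\end{proof}

\section{Expressive boundaries}\label{sec:boundaries}

\subsection{The existential fragment}

Existential presentations are preserved under extensions, so they cannot define all of $\REXP{k}$.
The natural order-free version of (F3) would say that they define every query in this class that is a disjunction of existential sentences over finitely many variable names.
This fails for every $k$.

\begin{theorem}\label{thm:existential}
  There is a query $Q$ on finite pointed systems such that:
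  \begin{enumerate}
    \item $Q$ is bisimulation invariant and decidable in polynomial time, hence in $\PHFL^0$ and in $\REXP{0}$;
    \item $Q$ is a disjunction of three-variable sentences built from atoms, $\land$, and $\exists$;
    \item for no $k$ is $Q$ definable in $\Dis{k}\exists\FO$, even over finite acyclic systems.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Use one action $E$, one proposition $P$, and an initial state $s$.
  For $L\subseteq\bN$, let $Q_L$ say that a cycle is reachable from $s$, or that some walk from $s$ to a $P$-state has its length in $L$.
  Walks and lassos of each fixed length can be described by reusing three variables, which gives the second claim.
  In a finite system, a cycle is reachable exactly when an infinite walk starts at $s$, so $Q_L$ is bisimulation invariant.
  If no cycle is reachable, all walks from $s$ are shorter than $|U|$.
  Thus $Q_L$ is decidable in polynomial time whenever $L$ is, on unary input.
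  The proof of Theorem~\ref{thm:bisim} then places $Q_L$ in $\REXP{0}$.

  \medskip\noindent\textbf{Test models.}
  Let $\cM_n$ consist of a path $s=v_0\to\cdots\to v_n$ and a disjoint copy of $\mathbb Q$.
  Add an edge from $v_n$ to every rational, and an edge $q\to q'$ whenever $q<q'$.
  Let $P=\mathbb Q$.
  This infinite system is acyclic, and the lengths of its walks from $s$ to $P$ are exactly the integers greater than $n$.

  For finite $\cV$, an assignment in $\cM_n$ is determined up to automorphism by its values on the path and the relative order of its rational values.
  There are finitely many such orbits, and atoms, connectives, and quantifiers act computably on sets of orbits.
  We can therefore compute a finite tree automaton $A_{n,\cV}$ that accepts a sentence over $\cV$ exactly when it is true in $\cM_n$.

  \medskip\noindent\textbf{Choosing the lengths.}
  Effectively enumerate all schemes $G_0,G_1,\dots$ over the first-order alphabets of this signature, of all orders, and let $\cV_j$ be the set of variable names of $G_j$.
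  There is a computable function $f$ such that, for all $j\le n$, the language $\cL(G_j)\cap\cL(A_{n,\cV_j})$ is empty or contains a tree with at most $f(n)$ nodes.
  To compute it, test each intersection by (F2) and enumerate derivations until a member of each nonempty one appears.

  Put $n_0=1$ and $n_{i+1}=n_i+f(n_i)+t_i+1$, where $t_i$ is the number of steps taken to compute $f(n_i)$.
  Let $L=\{n_0,n_1,\dots\}$ and $Q=Q_L$.
  To decide whether $n\in L$, compute this sequence until a term is at least $n$ or a computation of $f$ exceeds $n$ steps.
  This takes time polynomial in $n$.

  \medskip\noindent\textbf{Undefinability.}
  Suppose that $G_j$ generates existential sentences and that $\bigvee G_j$ defines $Q$ on finite acyclic systems.
  Choose $n=n_i\ge j$.
  A walk of length $n_{i+1}$ from $s$ to $P$ induces a finite submodel of $\cM_n$ that belongs to $Q$.
  Some generated sentence holds in this submodel and, being existential, in $\cM_n$.
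  By the choice of $f$, some $\varphi\in\cL(G_j)$ with at most $f(n)$ nodes holds in $\cM_n$.

  Keep only $s$ and one witness for each quantifier occurrence used to satisfy $\varphi$.
  The induced submodel is acyclic, has at most $f(n)+1$ elements, and satisfies $\varphi$.
  It therefore has a walk from $s$ to $P$ whose length is in $L$.
  But this length is greater than $n_i$ and at most $f(n_i)<n_{i+1}$, a contradiction.
\end{proof}

\subsection{Types versus elements}

Jin and Mathur place $\Dis{k}\FO$ within both $\EXP{(k+1)}$ and finite-variable infinitary logic.
These two bounds do not characterize it, so counting types in Theorem~\ref{thm:main} is essential.

\begin{proposition}\label{prop:trees}
  For every $k\ge0$, some $\EXP{(k+1)}$ query on finite models is a countable disjunction of four-variable sentences but is not definable in $\Dis{k}\FO$.
\end{proposition}

We give the proof in Appendix~\ref{app:trees}.

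\section{Related work}

\paragraph{Generated theories.}
This paper builds directly on Jin and Mathur~\cite{JM26}.
The ideas of gaining an exponential by treating relations as elements, and of generating a relation table row by row, come from their proof for full $\FO$.
That proof uses the input order to enumerate rows and alternating quantifiers to synchronize tables.
Lemma~\ref{lem:fo} dispenses with the order, and Lemma~\ref{lem:univ} with the alternation.
Tree automata that evaluate formulae in a fixed finite model appear in~\cite{KM22,MMV25}; Section~\ref{sec:mc} runs them on types.

\paragraph{Relational complexity.}
Relational machines and their complexity classes were developed in~\cite{AV95,AVV97}, and their connection with effective infinitary logic on finite models in~\cite{AVV95}.
Dawar~\cite{Dawar98} and Turull-Torres~\cite{TT15} capture nondeterministic relational classes by second- and third-order quantifiers restricted to unions of types.
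In our setting, choices in the grammar take the place of such quantifiers.
The use of complete binary trees in Proposition~\ref{prop:trees} follows Dawar, Lindell, and Weinstein~\cite{DLW95}.

\paragraph{Normal forms.}
Reducing a relation symbol to a single occurrence is a classical device for writing iterated definitions succinctly, found in Ferrante and Rackoff~\cite{FR79} and also attributed to Solovay~\cite{Pudlak98}.
We use it so that a nondeterministically generated subformula never has to be copied.
The universal translation starts from Leivant's normal form for existential second-order logic on successor structures; see~\cite{EGG96}.

\paragraph{Datalog and preservation.}
Afrati, Cosmadakis, and Yannakakis~\cite{ACY95} and Dawar and Kreutzer~\cite{DK08} use pumping arguments to separate Datalog from monotone polynomial-time queries and from homomorphism-closed fixed-point queries.
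The sparse path query in Theorem~\ref{thm:existential} is modelled on theirs.
We replace pumping by infinite test models with finitely many types, which lets us treat all scheme orders at once.

\section{Conclusions and future work}

Disjunctions of first-order sentences generated at order $k$ define exactly the queries in relational $(k+1)$-fold exponential time, whatever the class of models.
On finite ordered models, universal sentences reach the same power.
For bisimulation-invariant queries, the inclusion of the full logic into $\PHFL^{k+1}$ is an equality, while that of the existential fragment into $\PHFL^k$ is strict.

For the existential fragment without an order, we have proved an upper bound and refuted its natural converse, but we have no exact characterization.
A first step would be to determine for which sets $L$ the query $Q_L$ has an existential presentation.
The universal fragment without an order also remains to be characterized.

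\section{Use of Artificial Intelligence (AI)}

This paper, including its proofs, was produced by an AI system.
The proofs have not been refereed or formally verified.

\begin{thebibliography}{99}\small
\bibitem{AVV95} S.~Abiteboul, M.~Y. Vardi, and V.~Vianu. Computing with infinitary logic. \emph{Theoret. Comput. Sci.} 149(1):101--128, 1995.
\bibitem{AVV97} S.~Abiteboul, M.~Y. Vardi, and V.~Vianu. Fixpoint logics, relational machines, and computational complexity. \emph{J. ACM} 44(1):30--56, 1997.
\bibitem{AV95} S.~Abiteboul and V.~Vianu. Computing with first-order logic. \emph{J. Comput. Syst. Sci.} 50(2):309--335, 1995.
\bibitem{ACY95} F.~Afrati, S.~S. Cosmadakis, and M.~Yannakakis. On Datalog vs.\ polynomial time. \emph{J. Comput. Syst. Sci.} 51(2):177--196, 1995.
\bibitem{BKL22} F.~Bruse, D.~Kronenberger, and M.~Lange. Capturing bisimulation-invariant exponential-time complexity classes. In \emph{GandALF}, 2022. arXiv:2209.10311.
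\bibitem{Dawar98} A.~Dawar. A restricted second order logic for finite structures. \emph{Inform. Comput.} 143(2):154--174, 1998.
\bibitem{DK08} A.~Dawar and S.~Kreutzer. On Datalog vs.\ LFP. In \emph{ICALP}, 2008.
\bibitem{DLW95} A.~Dawar, S.~Lindell, and S.~Weinstein. Infinitary logic and inductive definability over finite structures. \emph{Inform. Comput.} 119(2):160--175, 1995.
\bibitem{EGG96} T.~Eiter, G.~Gottlob, and Y.~Gurevich. Normal forms for second-order logic over finite structures, and classification of NP optimization problems. \emph{Ann. Pure Appl. Logic} 78:111--125, 1996.
\bibitem{FR79} J.~Ferrante and C.~W. Rackoff. \emph{The Computational Complexity of Logical Theories}. Lecture Notes in Mathematics 718, Springer, 1979.
\bibitem{JM26} Z.~Jin and U.~Mathur. Higher-order generation of first-order theories. arXiv:2611.34714, 2026.
\bibitem{KM22} P.~Krogmeier and P.~Madhusudan. Learning formulas in finite variable logics. \emph{Proc. ACM Program. Lang.} 6(POPL), Article 10, 2022.
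\bibitem{LL14} M.~Lange and \'E.~Lozes. Capturing bisimulation-invariant complexity classes with higher-order modal fixpoint logic. In \emph{IFIP TCS}, 2014.
\bibitem{MMV25} U.~Mathur, D.~Mestel, and M.~Viswanathan. The decision problem for regular first-order theories. In \emph{POPL}, 2025. arXiv:2410.17185.
\bibitem{Ong06} C.-H.~L. Ong. On model-checking trees generated by higher-order recursion schemes. In \emph{LICS}, 2006.
\bibitem{Otto99} M.~Otto. Bisimulation-invariant PTIME and higher-dimensional $\mu$-calculus. \emph{Theoret. Comput. Sci.} 224:237--265, 1999.
\bibitem{Pudlak98} P.~Pudl\'ak. The lengths of proofs. In \emph{Handbook of Proof Theory}, Elsevier, 1998.
\bibitem{TT15} J.~M. Turull-Torres. Capturing relational NEXPTIME with a fragment of existential third order logic. \emph{Journal of Computer Science and Technology} (La Plata), 2015.
\end{thebibliography}

\appendix

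\section{Proofs for relational tree automata}

Fix an automaton $\cB$ of arity $w$ and length $\ell$, and put $\bar x=(x_1,\dots,x_w)$.

\subsection{The first-order translation}\label{app:fo}

Two variables $z_0,z_1$, bound only at the root, stand for the truth values.
Let $\bar R=(R_1,\dots,R_r)$ be a tuple of subsets of $U^w$.
The \emph{row} of a tuple $\bar u$ in $\bar R$ has $j$th entry $z_1$ if $\bar u\in R_j$, and $z_0$ otherwise.
A formula with free variables among $\bar x$, $\bar p=(p_1,\dots,p_r)$, $z_0$, and $z_1$ \emph{represents} $\bar R$ if, whenever $z_0\ne z_1$, it holds exactly when $\bar p$ is the row of $\bar x$.

\begin{lemma}[Single occurrences]\label{lem:once}
  Let $\theta_1(\bar x),\dots,\theta_r(\bar x)$ be first-order formulae over $\sigma$ and tuples $\bar X_1,\dots,\bar X_n$ of $w$-ary relation symbols.
  There is a context $C$ over $\sigma$, containing each of $n$ holes exactly once, with the following property in every model.
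  If $\psi_i$ represents $\bar R_i$ for each $i$, then $C[\psi_1,\dots,\psi_n]$ represents the relations defined by $\theta_1,\dots,\theta_r$ when each $\bar X_i$ is interpreted as $\bar R_i$.
\end{lemma}

\begin{proof}
  The required tuple is represented by
  \[
    \exists\bar x'.\Bigl(\bar x'=\bar x\land\bigwedge_{j\le r}\bigl((\theta_j(\bar x')\land p_j=z_1)\lor(\neg\theta_j(\bar x')\land p_j=z_0)\bigr)\Bigr),
  \]
  which still mentions the $\bar X_i$.
  Write this formula in prenex form $\mathsf Q\bar y.\beta$, with fresh bound variables $\bar y$.
  Let $\bar t_{i,1},\bar t_{i,2},\dots$ list the argument tuples of the symbols from $\bar X_i$ in $\beta$.
  These terms contain only variables from $\bar y$.
  Take fresh tuples $\bar b_{i,h}$ of the same length as $\bar X_i$, and obtain $\beta'$ by replacing each atom $X_{i,j}(\bar t_{i,h})$ with $b_{i,h,j}=z_1$.
  Put
  \[
    C=\mathsf Q\bar y.\,\exists\bar b.\Bigl(\beta'\land\bigwedge_{i\le n}\forall\bar x\,\bar p.\Bigl(\Bigl(\bigvee_h(\bar x=\bar t_{i,h}\land\bar p=\bar b_{i,h})\Bigr)\to\square_i\Bigr)\Bigr),
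  \]
  where the tuple $\bar p$ in the $i$th conjunct has the length of $\bar X_i$.
  With $\psi_i$ in the hole, that conjunct says that every $\bar b_{i,h}$ is the row of $\bar t_{i,h}$ in $\bar R_i$.
  For each value of $\bar y$, exactly one choice of $\bar b$ satisfies these conjuncts, and under that choice $\beta'$ agrees with $\beta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fo}]
  Apply Lemma~\ref{lem:once}, with $r=1$, to each basic atom in $\bar x$ and to the formulae $\neg X(\bar x)$, $X(\bar x)\land X'(\bar x)$, and $\exists x_i.X(\bar x)$ for $i\le w$.
  For each resulting context $C$, add the order-zero rule $\Any\to C[\Any,\dots,\Any]$.
  By induction, every expansion of $\Any$ represents a member of $\cD_w$, and every member is represented by some expansion.

  We add a flag $F$ to each state.
  For a symbol $a$ of rank $n$, apply Lemma~\ref{lem:once} with the inputs $(\bar X_1,F_1),\dots,(\bar X_n,F_n)$ and $\ell$ further single inputs $Y_1,\dots,Y_\ell$.
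  The outputs are
  \[
    Y_1(\bar x),\quad\dots,\quad Y_\ell(\bar x),\qquad
    \delta_a(\bar Y,\bar X_1,\dots,\bar X_n)\land\bigwedge_{i\le n}F_i(\bar x).
  \]
  Obtain $C_a$ by filling the last $\ell$ holes with $\Any$.

  In a translation of a tree $t$, the expansions of $\Any$ label each node of $t$ with a state over $\cD_w$, and every such labelling arises.
  By induction on $t$, the translation represents the label of the root followed by a flag.
  The flag is $U^w$ if the labelling is a run, and is empty otherwise.

  Lemma~\ref{lem:subst} gives a $k$-$\HORS$ for the translations of $\cL(H)$, say with start symbol $S$.
  Let $G$ have the new start rule
  \[
    S'\to\exists z_0z_1.\bigl(z_0\ne z_1\land\forall\bar x.\exists\bar p.(\bar p=(z_0,\dots,z_0,z_1)\land S)\bigr).
  \]
  Every generated tree is a sentence over a fixed finite set of names.
  It holds exactly when its labelling is a run whose root relations are all empty.
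\end{proof}

\subsection{The universal translation}\label{app:univ}

\begin{proof}[Proof of Lemma~\ref{lem:univ}]
  \textbf{Universal transitions.}
  On finite ordered models, each $\delta_a$ is equivalent to a sentence $\exists\bar Z.\forall\bar y.\beta_a$, with relation variables $\bar Z$ and quantifier-free $\beta_a$.
  We recall the construction.
  Write $\delta_a$ in prenex form $\mathsf Q_1y_1\cdots\mathsf Q_ry_r.\gamma$, introduce relations $Z_i$ of arity $i$ for $0\le i\le r$, and assert $Z_0$ and $Z_r(y_1,\dots,y_r)\to\gamma$.
  If $\mathsf Q_i$ is universal, assert $Z_{i-1}(\bar v)\to Z_i(\bar v,y)$.
  Otherwise introduce a relation $W_i$ and assert
  \begin{gather*}
    Z_{i-1}(\bar v)\to W_i(\bar v,\mx),\qquad W_i(\bar v,\mn)\to Z_i(\bar v,\mn),\\
    \Succ(y,y')\land W_i(\bar v,y')\to W_i(\bar v,y)\lor Z_i(\bar v,y').
  \end{gather*}
  All assertions are universally closed.
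  They force $W_i(\bar v,y)$ to imply that $Z_i(\bar v,\cdot)$ holds somewhere at or below $y$.
  Hence they force $Z_i$ to imply the subformula following the $i$th quantifier.
  If $\delta_a$ holds, we satisfy them by making these two implications equivalences.

  Increase $w$ if necessary, filling unused argument positions with $\mn$, so that all relation variables have arity $w$.
  This does not affect the existence of accepting runs.

  \medskip\noindent\textbf{Tables and probes.}
  Define rows as in Appendix~\ref{app:fo}, with $\mn,\mx$ in place of $z_0,z_1$.
  Fix a symbol $a$ of rank $n$.
  A \emph{table} $\bar T$ interprets all of $\bar X_0,\dots,\bar X_n,\bar Z$.
  We write $\bar T[i]$ and $\bar q[i]$ for the parts of a table and of a row that belong to $\bar X_i$.

  Let $\bar t_1,\dots,\bar t_h$ list the argument tuples of the relation variables in $\beta_a$, adding a dummy tuple of constants if necessary so that $h\ge1$.
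  Reserve $h$ pairs $(\bar u_j,\bar q_j)$ of fresh variable tuples, called \emph{probes}.
  An assignment to the probes is \emph{honest} for $\bar T$ if each $\bar q_j$ is the row of $\bar u_j$ in $\bar T$.

  For each possible row $\bar b$, written as a tuple of the constants $\mn$ and $\mx$, put
  \[
    \Wrong_{\bar b}=\bigvee_{j\le h}(\bar u_j=\bar v\land\bar q_j\ne\bar b).
  \]
  Let $\mathsf{Next}(\bar v,\bar v')$ be the usual quantifier-free definition of the lexicographic successor on $U^w$.
  Take the following order-zero rules, for all $\bar b$:
  \begin{align*}
    \Lie_a&\to\forall\bar v.(\bar v=\overline{\mn}\to\Scan_a),\\
    \Scan_a&\to\Wrong_{\bar b},\\
    \Scan_a&\to\Wrong_{\bar b}\lor\Bigl(\bar v\ne\overline{\mx}\land\forall\bar v'.\bigl(\mathsf{Next}(\bar v,\bar v')\to\forall\bar v.(\bar v=\bar v'\to\Scan_a)\bigr)\Bigr).
  \end{align*}
  An expansion of $\Lie_a$ selects rows $\bar b_0,\dots,\bar b_{e-1}$.
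  It holds exactly when there are $j\le h$ and $i<\min(e,|U|^w)$ such that $\bar u_j$ is the $i$th tuple of $U^w$ and $\bar q_j\ne\bar b_i$.
  Truncating or extending the list to $|U|^w$ rows gives the first of the following properties, and listing all rows of a table gives the second.
  \begin{enumerate}
    \item[(a)] For every expansion there is a table $\bar T$ such that the expansion is false under all assignments honest for $\bar T$.
    \item[(b)] For every table $\bar T$ there is an expansion that is false exactly under the assignments honest for $\bar T$.
  \end{enumerate}

  \noindent\textbf{The contexts.}
  Obtain $\beta_a'$ from $\beta_a$ by replacing each atom $X(\bar t_j)$, where $X$ is a relation variable, with the assertion that the entry of $\bar q_j$ belonging to $X$ equals $\mx$.
  With $\bar p$ of length $\ell$, put
  \begin{align*}
    \chi&=(\bar u_1=\bar x\to\bar q_1[0]=\bar p),\\
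    \eta&=\forall\bar y.\Bigl(\Bigl(\bigwedge_{j\le h}\bar u_j=\bar t_j\Bigr)\to\beta_a'\Bigr),\\
    \pi_i&=\forall\bar x\,\bar p.\bigl((\bar x=\bar u_1\land\bar p=\bar q_1[i])\to\square_i\bigr)\qquad(1\le i\le n),\\
    C_a&=\forall\bar u_1\bar q_1\cdots\bar u_h\bar q_h.\bigl(\Lie_a\lor(\chi\land\eta\land\pi_1\land\cdots\land\pi_n)\bigr).
  \end{align*}
  Each hole occurs once.
  All antecedents are quantifier free, so every translation is a $\forall\FO$ formula, with free variables among $\bar x,\bar p$.
  Such a formula \emph{certifies} a state $\bar R$ if it holds whenever $\bar p$ is the row of $\bar x$ in $\bar R$.

  Fill the holes with translations $\psi_1,\dots,\psi_n$, and fix a state $\bar R$ and a table $\bar T$.
  Consider all assignments that are honest for $\bar T$ and in which $\bar p$ is the row of $\bar x$ in $\bar R$.
  In these assignments, $\bar x,\bar u_1,\dots,\bar u_h$ range independently over $U^w$.
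  Consequently:
  \begin{itemize}
    \item $\chi$ holds under all of them if and only if $\bar T[0]=\bar R$;
    \item $\eta$ holds under all of them if and only if $\bar T$ satisfies $\forall\bar y.\beta_a$;
    \item $\pi_i$ holds under all of them if and only if $\psi_i$ certifies $\bar T[i]$.
  \end{itemize}

  \noindent\textbf{Correctness.}
  We show by induction on $t$ that some translation of $t$ certifies $\bar R$ if and only if $\cB$ has a run on $t$ with root state $\bar R$.
  Let $a$ label the root.

  Suppose that a translation certifies $\bar R$, and choose $\bar T$ by (a) for its root occurrence of $\Lie_a$.
  That disjunct is false under all the assignments just considered, so all three conditions hold.
  By induction, the children have runs with root states $\bar T[1],\dots,\bar T[n]$.
  The first two conditions give $\delta_a(\bar R,\bar T[1],\dots,\bar T[n])$, which completes the run.

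  Conversely, given a run, form $\bar T$ from the states at the root and its children and from witnesses for $\bar Z$.
  Expand $\Lie_a$ according to (b), and choose certifying translations of the children by induction.
  Let $\bar p$ be the row of $\bar x$ in $\bar R$.
  Dishonest probes satisfy the first disjunct of $C_a$, and honest probes satisfy the second.
  Thus the translation certifies $\bar R$.

  Finally, apply Lemma~\ref{lem:subst}, and let $S$ be the resulting start symbol.
  The new start rule $S'\to\forall\bar x\,\bar p.(\bar p=\overline{\mn}\to S)$ generates universal sentences.
  Each says that its translation certifies the state consisting of empty relations, as required.
\end{proof}

\section{Proofs for expressive boundaries}\label{app:trees}

\begin{proof}[Proof of Proposition~\ref{prop:trees}]
  By diagonalization, choose $D\subseteq\bN$ such that membership of $d$ can be decided in time $\exp_{k+1}(2^{O(d)})$ but not in time $\exp_{k+1}(d^{O(1)})$.
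  Let $Q$ consist of the complete binary trees whose height is in $D$, given by the child relation and a constant for the root.
  A tree of height $d$ has at least $2^d$ nodes, so $Q\in\EXP{(k+1)}$.

  Four variables characterize the tree of height $d$.
  We say that the root has no parent, that every other node has exactly one, that every node has depth at most $d$, that nodes of depth less than $d$ have exactly two children, and that nodes of depth $d$ have none.
  Each depth is definable by reusing two variables.

  Suppose that $Q$ is definable in $\Dis{k}\FO$, and take the machine of Proposition~\ref{prop:upper}, say of width $m$.
  In the tree of height $d$, the automorphism orbit of an $m$-tuple is determined by the depths of the last common ancestors of all pairs of its entries.
  Members of $\cD_m$ are unions of orbits, so $N_m\le(d+1)^{m^2}$.

  Every orbit has a representative whose entries are each reached with at most $m$ right turns: place the entries one at a time, turning left whenever there is a choice.
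  We can therefore list the orbits in time polynomial in $d$.
  Basic atoms and Boolean operations are evaluated directly on this list.
  The operation $\exists x_i$ collects the orbits that agree with a given one on all pairs not involving coordinate $i$.
  An ordinary machine can thus simulate each relational step in time polynomial in $d$.
  It decides $D$ in time $\exp_{k+1}(d^{O(1)})$, a contradiction.
\end{proof}

\end{document}
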